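\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\field}{\Bbbk}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\FC}{\mathbf{f}}
\newcommand{\CF}{\mathbf{cf}}
\newcommand{\SC}{\mathbf{scf}}

\title[Primitive generators for functions on unitriangular matrices]{Primitive generators for the Hopf monoids of functions on unitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

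\keywords{Hopf monoid, free monoid, primitive element, unitriangular matrix, superclass function}
\subjclass[2020]{16T30; 05E10; 20C33}

\begin{document}

\begin{abstract}
The functions, class functions, and superclass functions on the unitriangular groups over a finite field form three Hopf monoids in species. Aguiar, Bergeron and Thiem proved that, in characteristic $0$, the first and the third are free monoids with the canonical Hopf structure. We give a short proof that covers all three, over any base field. It rests on one lemma about the operators $\id-\mu\Delta$, applied twice: once to find generators, and once to make them primitive. A dimension count completes the argument.
\end{abstract}

\maketitle

\section*{Introduction}

A Hopf monoid in species records how structures on finite sets are merged and broken apart~\cite{AM:2010}. For unitriangular matrices, the relevant operations are direct sum and the passage to principal minors. Aguiar, Bergeron and Thiem~\cite{ABT} used them to build Hopf monoids $\FC(\Un)$, $\CF(\Un)$ and $\SC(\Un)$ of functions, class functions and superclass functions. Their main theorem says that, in characteristic $0$, the Hopf monoids $\FC(\Un)$ and $\SC(\Un)$ are freely generated by primitive elements. The generators of $\SC(\Un)$ are indexed by atomic arc diagrams.

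The goal of this paper is a simpler proof of that theorem. Given an element $x$ and a decomposition $I=S\sqcup T$, replace $x$ by $x-\mu_{S,T}\Delta_{S,T}(x)$. This changes $x$ only by products, it kills the coproduct $\Delta_{S,T}(x)$, and coproducts that were zero remain zero (Section~\ref{s:hopf}). Doing this for the initial segments of a linear order shows that the characteristic functions of certain \emph{atomic} classes are generators. Doing it for all proper nonempty subsets makes the generators primitive. There are no relations, because classes factor uniquely into atomic ones (Section~\ref{s:unitriang}). The proof is assembled in Section~\ref{s:free}. It is the same for the three Hopf monoids and works in every characteristic.

Earlier proofs use separate tools for freeness and for primitivity. In~\cite[Section~5]{ABT}, the operations are computed from the classification of superclasses, a multiplicative basis is built from a partial order, and the generators are then corrected with the first Eulerian idempotent. Aguiar and Mahajan~\cite{AM:2014} obtain freeness of the monoid from the Loday--Ronco rigidity theorem. As noted in~\cite[Section~6.1]{ABT}, their method also applies to $\CF(\Un)$. For symmetric functions in noncommuting variables, Lauve and Mastnak~\cite{LM} start from a multiplicative basis and produce primitive generators as alternating sums over set compositions, which they verify by a sign-reversing pairing of quasi-shuffles. Primitive elements for variants of $\SC(\Un)$ are described in~\cite{BBT,AT}. Our argument needs no second basis, Eulerian idempotent, rigidity theorem, or cancellation of signs. Even the classification of superclasses enters only in Section~\ref{s:applications}, where we translate the result into the language of arc diagrams and give some applications.

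The ingredients have precedents. The operators $\mu_{S,T}\Delta_{S,T}$ belong to the action of the Tits algebra on a cocommutative Hopf monoid~\cite{AM:2013}. Products of factors $1-g$ are used by Berg, Bergeron, Bhargava and Saliola~\cite[Section~3]{BBBS} to construct idempotents for $R$-trivial monoids, and Lemma~\ref{l:key} is that device applied to this action. That connected cocommutative Hopf monoids are generated by primitive elements in any characteristic goes back to Stover~\cite{Sto}. Factorization into atoms is familiar for set partitions~\cite{BZ}. None of these results is assumed below.

\smallskip

Throughout, matrices have entries in a finite field $\Fb$, and functions take values in an arbitrary field $\field$.

\section{Hopf monoids}\label{s:hopf}

This section fixes notation and proves the lemma on which the paper rests. The definitions are those of~\cite[Chapters~8 and~11]{AM:2010}.

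\subsection{Species and Hopf monoids}

A \emph{species} $\bh$ assigns a $\field$-vector space $\bh[I]$ to each finite set $I$, functorially in bijections. A \emph{connected Hopf monoid} is a species with $\bh[\emptyset]=\field$ and with natural maps
\[
\mu_{S,T}:\bh[S]\otimes\bh[T]\to\bh[I],
\qquad
\Delta_{S,T}:\bh[I]\to\bh[S]\otimes\bh[T]
\]
for each decomposition $I=S\sqcup T$. The product $\mu$ is associative, the coproduct $\Delta$ is coassociative, and both are the canonical identifications when $S$ or $T$ is empty. They are compatible in the following sense. Given $I=R\sqcup R'=S\sqcup T$, put
\[
A=R\cap S,\quad B=R\cap T,\quad A'=R'\cap S,\quad B'=R'\cap T.
\]
Then, with $\tau$ the switch of the two middle factors,
\begin{equation}\label{e:comp}
\Delta_{S,T}\,\mu_{R,R'}=(\mu_{A,A'}\otimes\mu_{B,B'})\,\tau\,(\Delta_{A,B}\otimes\Delta_{A',B'}).
\end{equation}
(The antipode exists automatically and plays no role here.) We say that $\bh$ is \emph{cocommutative} if $\Delta_{T,S}$ is always $\Delta_{S,T}$ followed by the switch. We write $x\cdot y$ for $\mu_{S,T}(x\otimes y)$.

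Let $I$ be nonempty. An element $x\in\bh[I]$ is \emph{primitive} if $\Delta_{S,T}(x)=0$ whenever $S$ and $T$ are nonempty. It is \emph{decomposable} if it lies in the sum of the images of the maps $\mu_{S,T}$ with $S$ and $T$ nonempty. We write $x\equiv y$ when $x-y$ is decomposable.

\subsection{The free monoid}

Let $\bd$ be a species with $\bd[\emptyset]=0$. The \emph{free monoid} on $\bd$ is
\[
\Tc(\bd)[I]=\bigoplus_{I=I_1\sqcup\cdots\sqcup I_k}\bd[I_1]\otimes\cdots\otimes\bd[I_k],
\]
where the sum is over sequences of nonempty sets and the product is concatenation. Its \emph{canonical} Hopf structure is the one in which the elements of $\bd$ are primitive.

A map of species $\bd\to\bh$ extends to a morphism of monoids $\Tc(\bd)\to\bh$. If the map takes primitive values, the extension is a morphism of Hopf monoids. Indeed, it preserves the coproducts of the generators, and~\eqref{e:comp} expresses the coproducts of a product through those of its factors.

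\subsection{Killing coproducts}

Let $\bh$ be a connected cocommutative Hopf monoid. For $S\subseteq I$, define an operator on $\bh[I]$ by
\[
e_S=\mu_{S,I\setminus S}\,\Delta_{S,I\setminus S}.
\]

\begin{lemma}\label{l:key}
Let $S_1,\dots,S_m$ be proper nonempty subsets of $I$. Given $x\in\bh[I]$, let
\[
x'=(\id-e_{S_m})\cdots(\id-e_{S_1})(x).
\]
Then $x'\equiv x$, and $\Delta_{S_i,I\setminus S_i}(x')=0$ for every $i$.
\end{lemma}

\begin{proof}
The image of each $e_{S_i}$ is decomposable, so $x'\equiv x$.

In the notation of~\eqref{e:comp}, coassociativity and cocommutativity give
\[
\tau\,(\Delta_{A,B}\otimes\Delta_{A',B'})\,\Delta_{R,R'}
=(\Delta_{A,A'}\otimes\Delta_{B,B'})\,\Delta_{S,T},
\]
as both sides are the iterated coproduct along $(A,A',B,B')$. Composing~\eqref{e:comp} with $\Delta_{R,R'}$ therefore yields
\[
\Delta_{S,T}\,e_R=(e_{R\cap S}\otimes e_{R\cap T})\,\Delta_{S,T},
\]
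where the operators on the right act on $\bh[S]$ and $\bh[T]$. Thus every $e_R$ preserves $\ker\Delta_{S,T}$. For $R=S$ the operators on the right are identities, so $\id-e_S$ maps $\bh[I]$ into $\ker\Delta_{S,T}$. Hence the $i$-th factor takes us into $\ker\Delta_{S_i,I\setminus S_i}$, and the later factors keep us there.
\end{proof}

\section{Unitriangular matrices}\label{s:unitriang}

We recall the construction of the three Hopf monoids from~\cite{ABT}, in a form that treats them together. We then factor classes into atomic ones.

\subsection{Classes}

Let $\ell$ be a linear order on $I$. We write $\ell|_S$ for its restriction to $S$, and $\ell_1\ell_2$ for the concatenation of orders on disjoint sets. A \emph{segment} is an interval of $\ell$, and a \emph{cut} is a proper nonempty initial segment.

Let $\Un(I,\ell)$ be the group of $I\times I$ matrices over $\Fb$ that are upper unitriangular with respect to $\ell$. The minor of $U$ on the rows and columns in $S$ is $U_S\in\Un(S,\ell|_S)$. If $I=S\sqcup T$, $V\in\Un(S,\ell|_S)$ and $W\in\Un(T,\ell|_T)$, then $V\oplus W\in\Un(I,\ell)$ is the matrix with minors $V$ and $W$ and all other entries zero.

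Fix one of the following three equivalence relations on the groups $\Un(I,\ell)$, and call its equivalence classes simply \emph{classes}.
\begin{itemize}
\item Equality: $U\sim U'$ if $U'=U$.
\item Conjugacy: $U\sim U'$ if $U'=gUg^{-1}$ for some $g\in\Un(I,\ell)$.
\item The superclass relation~\cite{DI}: $U\sim U'$ if $U'-\Id=g(U-\Id)h$ for some $g,h\in\Un(I,\ell)$.
\end{itemize}
Each is invariant under relabeling and satisfies
\begin{align}
V\sim V'\text{ and }W\sim W'&\implies V\oplus W\sim V'\oplus W',\label{e:sum}\\
U\sim U'\text{ and $S$ is a segment}&\implies U_S\sim U'_S.\label{e:minor}
\end{align}
The reason is that direct sum, and the passage to the minor on a segment, are morphisms of algebras of upper triangular matrices. For the latter, note that the $(i,k)$ entry of a product involves only indices between $i$ and $k$.

\subsection{The Hopf monoids of functions}

Let $\bh(I,\ell)$ be the space of functions $\Un(I,\ell)\to\field$ that are constant on classes, and let
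\[
\bh[I]=\bigoplus_{\ell}\bh(I,\ell).
\]
We regard a class $C$ as carrying its ordered set $(I,\ell)$ with it. The characteristic functions $\kappa_C$ of the classes on $I$ then form a basis of $\bh[I]$.

Let $I=S\sqcup T$. The product of $f\in\bh(S,\ell_1)$ and $g\in\bh(T,\ell_2)$ is the element of $\bh(I,\ell_1\ell_2)$ given by
\begin{equation}\label{e:prod}
(f\cdot g)(U)=f(U_S)\,g(U_T).
\end{equation}
The coproduct of $f\in\bh(I,\ell)$ is the element of $\bh(S,\ell|_S)\otimes\bh(T,\ell|_T)$ given, as a function of two variables, by
\begin{equation}\label{e:coprod}
(\Delta_{S,T}f)(V,W)=f(V\oplus W).
\end{equation}
These are well defined by~\eqref{e:minor} and~\eqref{e:sum}. The product is associative because a minor of a minor is a minor. The coproduct is coassociative and cocommutative because $\oplus$ is associative and $V\oplus W=W\oplus V$. Both sides of~\eqref{e:comp} send $f\otimes g$ to
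\[
(V,W)\mapsto f(V_A\oplus W_B)\,g(V_{A'}\oplus W_{B'}).
\]
Thus $\bh$ is a connected cocommutative Hopf monoid. According to the relation chosen, it is $\FC(\Un)$, $\CF(\Un)$ or $\SC(\Un)$.

\subsection{Atomic classes}

A matrix $U$ \emph{splits} at $S$ if $U=U_S\oplus U_{I\setminus S}$. A class on a nonempty set is \emph{atomic} if none of its members splits at a cut.

Let $C_1$ and $C_2$ be classes on disjoint ordered sets $(S,\ell_1)$ and $(T,\ell_2)$. By~\eqref{e:sum}, the matrices $V\oplus W$ with $V\in C_1$ and $W\in C_2$ lie in a single class of $\Un(S\sqcup T,\ell_1\ell_2)$. We denote it by $C_1\oplus C_2$. This operation is associative.

\begin{lemma}\label{l:factor}
Every class $C$ on a nonempty set has a unique expression $C=C_1\oplus\cdots\oplus C_k$ with each $C_i$ atomic.
\end{lemma}

\begin{proof}
A nonatomic class is the sum of two classes on smaller sets, so existence follows by induction.

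Given such an expression, let $I_1$ be the ground set of $C_1$. Some member of $C$ splits at $I_1$. No $U\in C$ splits at a shorter cut, since otherwise so would $U_{I_1}$, which lies in the atomic class $C_1$ by~\eqref{e:minor}. Hence $C$ determines $I_1$. By~\eqref{e:minor} again, it determines $C_1$ and $C_2\oplus\cdots\oplus C_k$ as the classes of the minors on $I_1$ and on its complement. Uniqueness follows by induction.
\end{proof}

\section{Freeness}\label{s:free}

Let $\bh$ be any one of $\FC(\Un)$, $\CF(\Un)$ and $\SC(\Un)$. Let $\bd$ be the species for which $\bd[I]$ has as a basis the atomic classes on $I$, for all linear orders. We apply Lemma~\ref{l:key} twice.

\subsection{Generators}

The first application is to the cuts of a linear order.

\begin{lemma}\label{l:span}
For nonempty $I$, the functions $\kappa_C$ with $C$ atomic span $\bh[I]$ modulo decomposable elements.
\end{lemma}

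\begin{proof}
Let $f\in\bh(I,\ell)$. If $S$ is a cut, then $\ell|_S\,\ell|_{I\setminus S}=\ell$, so $e_S$ preserves $\bh(I,\ell)$. Lemma~\ref{l:key}, applied to the list of all cuts, thus gives $f'\in\bh(I,\ell)$ with $f'\equiv f$ and $\Delta_{S,I\setminus S}(f')=0$ for every cut $S$. By~\eqref{e:coprod}, $f'$ vanishes at every matrix that splits at a cut. Being constant on classes, it vanishes on every nonatomic class.
\end{proof}

\subsection{Primitive generators}

The second application is to all proper nonempty subsets. Given an atomic class $C$ on $(I,\ell)$, list these subsets as $S_1,\dots,S_m$ in the lexicographic order determined by $\ell$, and set
\[
\rho_C=(\id-e_{S_m})\cdots(\id-e_{S_1})(\kappa_C)\in\bh[I].
\]
By Lemma~\ref{l:key}, $\rho_C$ is primitive and $\rho_C\equiv\kappa_C$. The list depends only on $\ell$, so the assignment $C\mapsto\rho_C$ commutes with relabeling. It therefore defines a map of species $\bd\to\bh$, as does $C\mapsto\kappa_C$.

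\begin{theorem}\label{t:main}
Let $\field$ be any field. Each of the maps $C\mapsto\kappa_C$ and $C\mapsto\rho_C$ extends to an isomorphism of monoids $\Tc(\bd)\to\bh$. The second is an isomorphism of Hopf monoids for the canonical structure on $\Tc(\bd)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be either extension, and let $I$ be nonempty. By induction on $|I|$, we may assume that $\varphi$ is surjective on smaller sets, so its image contains all decomposable elements of $\bh[I]$. It also contains an element congruent to $\kappa_C$ for each atomic $C$. By Lemma~\ref{l:span}, $\varphi$ is surjective on $I$.

The space $\Tc(\bd)[I]$ has a basis indexed by the sequences of atomic classes whose ground sets partition $I$. The space $\bh[I]$ has a basis indexed by the classes on $I$. By Lemma~\ref{l:factor}, the two have the same finite dimension, so $\varphi$ is bijective.

Finally, each $\rho_C$ is primitive, so the second extension preserves coproducts.
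\end{proof}

For example, let $\ell=ijk$, and let $C$ be the class whose only member is $\Id+E_{ik}$, where $E_{ik}$ is the matrix unit. Let $D$ be the class of $\Id+E_{ik}$ on the ordered set $ik$, and let $P$ be the unique class on $\{j\}$. The factors for $\{i\}$ and $\{i,j\}$ fix $\kappa_C$. The factor for $\{i,k\}$ produces a primitive element, which the remaining factors fix. Thus
\[
\rho_C=\kappa_C-\kappa_D\cdot\kappa_P.
\]

\section{Applications}\label{s:applications}

We put Theorem~\ref{t:main} in the form given in~\cite{ABT} and recover two further results of that paper.

\subsection{Arc diagrams}

Let $X$ be a partition of $(I,\ell)$. Its \emph{arcs} are the pairs $i<j$ of consecutive elements of a block. It is \emph{atomic} if no cut is a union of blocks. An \emph{arc diagram} $(X,\alpha)$ is a partition with a labeling $\alpha$ of its arcs by nonzero elements of $\Fb$. Placing the labels in the positions of the arcs gives a matrix $U_{X,\alpha}\in\Un(I,\ell)$. The matrices so obtained are exactly the $U$ for which $U-\Id$ has at most one nonzero entry in each row and column. We call them \emph{reduced}.

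Each superclass contains exactly one reduced matrix~\cite{Yan,DI}. For completeness, here is the argument. On $N=U-\Id$ we may add multiples of a row to earlier rows, and of a column to later columns. Going from the last row to the first, use the first nonzero entry of each row to clear the entries to its right and above it. This gives existence. For uniqueness, suppose that $gN=N'h$ with $\Id+N$ and $\Id+N'$ reduced, and that $n_{ij}\neq0$. Then $(N'h)_{ij}=(gN)_{ij}=n_{ij}$, so row $i$ of $N'$ has its nonzero entry in a column $j'\leq j$. By symmetry $j\leq j'$. Hence $n'_{ij}=(N'h)_{ij}=n_{ij}$, and by symmetry $N=N'$.

Suppose that a member $V\oplus W$ of a superclass splits at a cut. Replacing $V$ and $W$ by their reduced forms, we see from~\eqref{e:sum} that the reduced member splits there too. So the superclass of $U_{X,\alpha}$ is atomic if and only if an arc passes over every cut, that is, if and only if $X$ is atomic. Theorem~\ref{t:main} now reads as follows.

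\begin{corollary}\label{c:main}
Over any field $\field$, the Hopf monoid $\SC(\Un)$ is isomorphic to the free monoid, with its canonical Hopf structure, on the species of arc diagrams with atomic partition. The same holds for $\FC(\Un)$ and the species of unitriangular matrices that split at no cut.
\end{corollary}

The monoid generators of~\cite{ABT} are also easy to recover. Write $U\leq V$ if $V$ agrees with $U$ at every nonzero entry of $U$. Put $\lambda_U=\sum_{V\geq U}\kappa_V$, where $\kappa_V$ is the characteristic function of the class of $V$. Here $U$ and $V$ range over all matrices for $\FC(\Un)$ and over reduced matrices for $\SC(\Un)$. If $U$ splits at no cut, neither does any $V\geq U$. Hence the atomic $\lambda_U$ arise from the atomic $\kappa_U$ by a unitriangular change of basis that commutes with relabeling. By Theorem~\ref{t:main}, they too generate the monoid freely.

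\begin{remark}
In~\cite[Section~5.4]{ABT}, the generators of $\FC(\Un)$ are said to be indexed by the matrices whose graph of nonzero entries is connected. The condition has to be the one in Corollary~\ref{c:main}. Over $\Fb_2$, the order $ijk$ carries five generators but only four connected graphs; the fifth generator corresponds to $\Id+E_{ik}$.
\end{remark}

\subsection{Linear orders and set partitions}

Let $\Fb=\Fb_2$, so that the labels may be dropped. We have $(U_X)_S=U_{X|_S}$ for a segment $S$, and $U_Y\oplus U_Z=U_{Y\sqcup Z}$. Evaluating~\eqref{e:prod} and~\eqref{e:coprod} at reduced matrices gives
\[
\kappa_{\ell_1,Y}\cdot\kappa_{\ell_2,Z}=\sum_{X|_S=Y,\ X|_T=Z}\kappa_{\ell_1\ell_2,X}
\]
and
\[
\Delta_{S,T}(\kappa_{\ell,X})=
\begin{cases}
\kappa_{\ell|_S,X|_S}\otimes\kappa_{\ell|_T,X|_T}&\text{if $S$ is a union of blocks of $X$,}\\
0&\text{otherwise.}
\end{cases}
\]
These are the formulas that define the Hadamard product $\bL\times\bPi$ of the Hopf monoids of linear orders and set partitions, on its basis $\ell\otimes m_X$. This is the isomorphism $\SC(\Un)\cong\bL\times\bPi$ of~\cite[Section~4.5]{ABT}. By Corollary~\ref{c:main}, $\bL\times\bPi$ is freely generated, over any field, by primitive elements indexed by the atomic partitions of linearly ordered sets.

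\subsection{Counting conjugacy classes}

Let $k_n$ be the number of conjugacy classes of $n\times n$ unitriangular matrices over $\Fb$, and let $c_n$ be the number of atomic ones. Let $A_n$ be the number of atomic partitions of an ordered set of size $n$. Every conjugacy class inside an atomic superclass is atomic, so $c_n\geq A_n$. Lemma~\ref{l:factor} then gives, for $n\geq1$,
\[
k_n=\sum_{i=0}^{n-1}c_{n-i}\,k_i\ \geq\ \sum_{i=0}^{n-1}A_{n-i}\,k_i.
\]
This inequality is derived in~\cite[Section~6.1]{ABT} from Lagrange's theorem for Hopf monoids.

\end{document}
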